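\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{center}
{\Large\bf Time and band limiting, Leonard duality and elliptic grids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the real orthogonal matrices of order at least 16 which have the commutation property found by Slepian, Landau and Pollak for the Fourier transform: every upper left corner of the matrix intertwines two Jacobi matrices. No recurrence relation, difference equation or polynomial structure is assumed. There are two classes of solutions. The first consists of the finite orthogonal polynomials with Leonard duality, the Bannai-Ito polynomials being the only exception. The second consists of orthogonal rational functions attached to two Poncelet polygons. Its generic member is an elliptic $6j$-symbol, and it contains a family built on the Bannai-Ito grid. The proof rests on a dimension count which forces quadratic and cubic relations between the commuting operators. The weight function and the commuting operators are given explicitly.
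\end{abstract}

\section{Introduction}

A finite family of orthogonal polynomials has the Leonard duality property if it obeys a three-term difference equation in addition to its recurrence relation. By the theorem of Leonard \cite{Leo} and of Bannai and Ito \cite{BI}, such a family consists of $q$-Racah polynomials or of one of their limits. Tsujimoto, Vinet and Zhedanov \cite{TVZ} reached the $q=-1$ member of this list, the Bannai-Ito polynomials, from another side. They started from a generic Dunkl shift operator and derived from it the polynomials, the grid, the weight and the underlying algebra.

One of the main uses of duality is time and band limiting. Let $U$ be the matrix of an orthogonal transform and $U'$ one of its upper left corners. One wants the singular vectors of $U'$, that is, the eigenvectors of the full matrices $U'U'^T$ and $U'^TU'$. For the Fourier transform, Slepian, Landau and Pollak found that the corresponding integral operators commute with a second order differential operator; see \cite{Sl}. Gr\"unbaum \cite{Gr83} observed the same phenomenon for the classical orthogonal polynomials, and Perlstadt \cite{Pt} for polynomials with duality. Perline \cite{Pe} gave a short formula for the commuting tridiagonal matrix, now known as the algebraic Heun operator \cite{GVZ}. It is used, for instance, to compute the entanglement of free fermions \cite{CNV}.

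These results, like the general theorems of \cite{CY}, go from bispectrality to commutation. The bispectral problem itself grew out of the search for the origin of the commuting operator \cite{DG}. As far as we know, the opposite direction has been treated only for kernels of a prescribed form, such as Toeplitz matrices \cite{Gr81}. The question is thus: {\it which transforms have the commutation property?}

We answer it for arbitrary real orthogonal matrices of order at least 16. The main result is that such a matrix has the property for all its corners if and only if it is given either

(i) by polynomials with Leonard duality other than the Bannai-Ito polynomials, or

(ii) by an explicit system of orthogonal rational functions on an elliptic grid or on a degeneration of such a grid.

Among orthogonal polynomials, the commutation property therefore implies Leonard duality. Among all transforms it does not, and the additional solutions are generically the elliptic $6j$-symbols of Frenkel and Turaev \cite{FT}, in the rational form given by Spiridonov and Zhedanov \cite{SZ1}.

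Several ingredients have antecedents. Nomura and Terwilliger \cite{NT} found the operators that are tridiagonal in both eigenbases of a Leonard pair. We start from the space of such operators and have to show that the rest of the structure exists. This also separates our problem from the study of Leonard trios \cite{Trio}, in which two diagonal operators are given in advance. Obtaining algebraic relations by a dimension count is an idea familiar from Leonard pairs \cite{Ter}. The link between divided differences of rational functions and Poncelet polygons is due to Spiridonov and Zhedanov \cite{SZ2}. Operators acting tridiagonally on elliptic $6j$-symbols occur in the work of Rosengren \cite{Ros}, and operators that add one pole to a rational function are studied in \cite{TVZ2}.

Here is the plan of the paper.

Section 2 gives the definitions and states the theorem.

Section 3 shows that the commuting operators come from one four-dimensional space. Their off-diagonal entries then define $2N$ points of a projective plane.

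Section 4 derives quadratic and cubic relations, which put these points on two lines or on a smooth conic.

Section 5 treats the two lines and Section 6 the smooth conic. The latter yields the rational functions and their weight.

Section 7 constructs the commuting operators for these functions and completes the proof.

Section 8 makes the solutions explicit on uniform, elliptic and Bannai-Ito grids.

\section{Slepian, Leonard and Poncelet pairs}

Let $e_0,\dots,e_N$ and $f_0,\dots,f_N$ be orthonormal bases of a real Euclidean space. Put $U_{ns}=(e_n,f_s)$ and
\[
E_n=\mathrm{span}(e_0,\dots,e_n),\qquad F_s=\mathrm{span}(f_0,\dots,f_s).
\]
A {\it Jacobi matrix} is a real symmetric tridiagonal matrix whose entries next to the diagonal are all nonzero. We say that the bases form a {\it Slepian pair} if, for all $0\le n,s\le N$, the corner $U'=(U_{mt})_{m\le n,\,t\le s}$ satisfies
\begin{equation}\label{slep}
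MU'=U'M'
\end{equation}
with some Jacobi matrices $M$ and $M'$. Then $M$ commutes with $U'U'^T$ and $M'$ commutes with $U'^TU'$. Since Jacobi matrices have simple spectrum, their eigenvectors are singular vectors of $U'$.

Regard $M$ and $M'$ as operators on $E_n$ and $F_s$. Then \eqref{slep} says that $(Mu,v)=(u,M'v)$ for $u\in E_n$, $v\in F_s$. For $u\in E_n\cap F_s$ the vector $Mu-M'u$ is orthogonal to both spaces, so it vanishes. Hence \eqref{slep} is equivalent to the existence of one symmetric operator $T_{ns}$ which preserves $E_n$ and $F_s$ and acts on each of them by a Jacobi matrix.

The bases form a {\it Leonard pair} if there are operators $X$ and $\Lambda$ such that $Xf_s=x_sf_s$, $\Lambda e_n=\lambda_ne_n$, and each of them has a Jacobi matrix in the other basis. It is known \cite{BI}, \cite{Ter} that the sequences $x_s$ and $\lambda_n$ are then both of the same one of the types
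\begin{equation}\label{types}
a+bq^s+cq^{-s}\quad(q\ne\pm1),\qquad a+bs+cs^2,\qquad a+(-1)^s(b+cs).
\end{equation}
The last type is that of the Bannai-Ito polynomials.

We now describe the second class. Let $\cP_k$ denote the polynomials of degree at most $k$. Take a real symmetric polynomial
\[
\Phi(u,v)=\varphi_2(u)v^2+\varphi_1(u)v+\varphi_0(u),
\]
where $\varphi_0,\varphi_1,\varphi_2$ form a basis of $\cP_2$. Take two real {\it orbits} $y_{-1},\dots,y_{N-1}$ and $z_{-1},\dots,z_N$. This means that any three consecutive terms $t_-,t,t_+$ of either sequence satisfy
\begin{equation}\label{orbit}
\Phi(t,v)=\varphi_2(t)(v-t_-)(v-t_+).
\end{equation}
We require that the $2N$ numbers $y_0,\dots,y_{N-1},z_0,\dots,z_{N-1}$ be distinct and that
\[
\delta_s=\varphi_2(z_s)(z_{s+1}-z_{s-1})\neq0,\qquad 0\le s<N .
\]

The unordered pairs $Z=\{u,v\}$ form a projective plane with coordinates $(1:u+v:uv)$. In this plane $\Phi=0$ is a conic $\cC$, either smooth or made of two distinct lines. The points
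\[
Y_n=\{y_{n-1},y_n\},\qquad Z_s=\{z_{s-1},z_s\}
\]
are the vertices of two Poncelet polygons inscribed in $\cC$. The linear form $\ell_j(Z)=(u-y_j)(v-y_j)$ cuts out the divisor $Y_j+Y_{j+1}$ for $0\le j\le N-2$. All vertices are smooth points of $\cC$, and if $\cC$ is reducible, consecutive vertices lie on different components. For $1\le j\le N-2$ the form $\ell_j$ vanishes at no $Z_s$, since the only neighbours of $y_j$ are $y_{j\pm1}$.

For $n<N$ let $\cL_n$ be the space of rational functions on $\cC$ with at most simple poles at $Y_1,\dots,Y_n$. (If $\cC$ is reducible, the values on the two components agree at the node.) It has the basis $1,r_1,\dots,r_n$, where
\[
r_1=\ell_2/\ell_1,\qquad r_j=\ell_{j-2}/\ell_{j-1}\quad(j\ge2),
\]
and $Y_j$ is the only pole of $r_j$. From \eqref{orbit} and the symmetry of $\Phi$ one finds
\begin{equation}\label{diff}
r_j(Z_{s+1})-r_j(Z_s)=\frac{\kappa_j\,\delta_s}{(z_s-y_{j-1})(z_s-y_j)},\qquad \kappa_j\ne0 .
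\end{equation}
This identity holds with any triple obeying \eqref{orbit} in place of $z_{s-1},z_s,z_{s+1}$. It shows that the restriction of $\cL_{N-1}$ to $Z_0,\dots,Z_N$ is injective.

It remains to give the weight. Let $S(Z;t)=S_1(Z)-tS_0(Z)$, where $S_0,S_1$ are real linear forms in $(1,u+v,uv)$, subject to
\begin{equation}\label{Scond}
S(Y_0;y_{-1})=S(Y_2;y_1)=0 .
\end{equation}
Define a linear map $\Theta$ from the quadratic polynomials in $z$ to the rational functions on $\cC$ by
\begin{equation}\label{Theta}
\Theta[(z-y_0)(z-t)]=\frac{S(Z;t)}{\ell_1},\qquad
\Theta[1]=-\frac{S(Z;u+v-y_0)}{\ell_0\ell_1}.
\end{equation}
By \eqref{Scond}, the poles of $\Theta q$ are bounded by $2Y_1+Y_2$. We call $w_0,\dots,w_N>0$ a {\it Pearson weight} if, for some such $S$, there are nonzero numbers $g_0,\dots,g_{N-1}$ with
\begin{equation}\label{pearson}
g_sq(z_s)-g_{s-1}q(z_{s-1})=w_s\,(\Theta q)(Z_s),\qquad q\in\cP_2,\quad 0\le s\le N,
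\end{equation}
where $g_{-1}=g_N=0$.

Equation \eqref{pearson} is easily solved. The function $\sigma(u,v)=S(\{u,v\};u)$ is an arbitrary polynomial of degree at most 2 in $u$ and at most 1 in $v$. Note that
\begin{equation}\label{interp}
\frac1{z-y}=\frac{u+v-y-z}{(u-y)(v-y)}\qquad\mbox{for } z=u \mbox{ and } z=v .
\end{equation}
Leave aside the coincidences $z_{-1}\in\{z_0,y_0\}$ and $z_N\in\{z_{N-1},y_0\}$. Then \eqref{interp} shows that the case $q=1$ of \eqref{pearson} follows from the cases $q=(z-y_0)(z-t)$. Taking $t=z_{s-1}$ and $t=z_s$, we see that \eqref{Scond} and \eqref{pearson} amount to
\begin{gather}
\sigma(y_{-1},y_0)=\sigma(y_1,y_2)=\sigma(z_0,z_{-1})=\sigma(z_{N-1},z_N)=0,\label{four}\\
\frac{w_{s+1}}{w_s}=\frac{\sigma(z_{s-1},z_s)}{\sigma(z_{s+1},z_s)}\;
\frac{(z_{s+1}-z_s)(z_{s+1}-y_1)}{(z_s-z_{s-1})(z_{s-1}-y_1)} .\label{ratio}
\end{gather}

The bases form a {\it Poncelet pair} if, up to the signs of the basis vectors,
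\[
U_{ns}=\sqrt{w_s}\,R_n(Z_s),\qquad R_n\in\cL_n,\quad 0\le n<N,
\]
with a Pearson weight $w_s$. Every Pearson weight gives such a pair by the Gram-Schmidt process, the last row of $U$ being fixed by orthogonality.

\begin{thm}
Let $N\ge15$. Two orthonormal bases form a Slepian pair if and only if they form either a Leonard pair not of Bannai-Ito type, or a Poncelet pair. The two classes are disjoint. If the rows of $U$ are given by orthogonal polynomials, only the first class occurs.
\end{thm}

\section{The space of commuting operators}

We begin with necessity. Assume that the bases form a Slepian pair and that $N\ge15$. Each statement below has a mirror image in which the two bases are exchanged.

\begin{lem}\label{haar}
A nonzero vector of $E_n$ cannot have $n+1$ consecutive zero coordinates in the basis $f_s$.
\end{lem}

\begin{proof}
Let the coordinates $s-n,\dots,s$ of $v\in E_n$ vanish, and let $\Pi_s$ be the orthogonal projection on $F_s$. The space $\Pi_sE_n$ has dimension at most $n+1$ and is invariant under $T=T_{ns}$. If $v'=\Pi_sv\ne0$, then $v',Tv',\dots,T^{n+1}v'$ are independent, because each application of $T$ moves the last nonzero coordinate one step. Hence $\Pi_sv=0$.

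Let $r>s$ be the first nonzero coordinate of $v$. Then $\Pi_rE_n$ contains $f_r$, which is a cyclic vector of $T_{nr}$ on $F_r$. So $\Pi_rE_n$ has dimension $r+1>n+1$, a contradiction.
\end{proof}

In particular $U_{0s}\ne0$ and $U_{n0}\neq0$. By linear algebra, the lemma also says that a nonzero combination of at most $n+1$ consecutive $f_s$ is never orthogonal to $E_n$.

Let $\cB_d$ be the space of symmetric operators whose matrices in {\it both} bases vanish at distance greater than $d$ from the diagonal.

\begin{lem}\label{count}
For $d\le N$, an operator $B\in\cB_d$ which vanishes on $E_d$ is zero. Hence $\dim\cB_d\le(d+1)^2$.
\end{lem}

\begin{proof}
The range of $B$ is orthogonal to $E_d$. If $Bf_t=0$ for $t<s$, then by symmetry $Bf_s$ is a combination of $f_s,\dots,f_{s+d}$, so $Bf_s=0$. Thus $B=0$ by induction. The restriction of $B$ to $E_d$ is determined by the entries $(Be_i,e_j)$ with $i\le d$ and $i\le j\le i+d$.
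\end{proof}

Put $\cH=\cB_1$ and define linear forms on $\cH$ by
\[
\alpha_n(H)=(He_n,e_{n+1}),\qquad \beta_s(H)=(Hf_s,f_{s+1}),\qquad 0\le n,s<N .
\]
They vanish on the identity operator $I$.

\begin{lem}\label{points}
The space $\cH$ has dimension 4. Thus $\alpha_n$ and $\beta_s$ define points of a projective plane, whose lines are given by the nonzero elements of $\cH/\mathbb RI$. Moreover:

{\rm (i)} these $2N$ points are distinct;

{\rm (ii)} a line through two of the $\alpha_n$ contains no $\beta_s$ with $s\ge1$, and a line through two of the $\beta_s$ contains no $\alpha_n$ with $n\ge1$.
\end{lem}

\begin{proof}
The operators $I$, $T_{N-1,N-1}$, $T_{N,N-1}$, $T_{N-1,N}$ belong to $\cH$. Evaluating $\alpha_{N-1}$ and $\beta_{N-1}$ on them shows that they are independent. By Lemma \ref{count}, $\dim\cH=4$, and the four entries which determine $He_0$ and $He_1$ can be prescribed freely.

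Let $n,s\ge1$, and choose $H\in\cH$ equal to $T_{ns}$ on $E_1$. The induction used in Lemma \ref{count} gives $H=T_{ns}$ on $F_s$. Since $F_s\supset F_1$, the mirror argument gives $H=T_{ns}$ on $E_n$. So $H$ is a line which passes through $\alpha_n$ (if $n<N$) and $\beta_s$ (if $s<N$), and which misses all $\alpha_m$, $m<n$, and all $\beta_t$, $t<s$.

Taking $n=s=N$ shows that all the forms are nonzero. Taking $n=N$ or $s=N$ proves (i), except for $\alpha_0\ne\beta_0$. For this last point choose $H$ with $He_0=0$ and $He_1=e_1$. If $\beta_0(H)=0$, then $f_0$ is an eigenvector of $H$. Its eigenvalue would be both 0 and 1, since $U_{00}U_{10}\ne0$. Finally, (ii) follows from (i) by taking $n,s<N$.
\end{proof}

\section{Algebraic relations and the conic}

We write $p_j$ for either of the sequences $\alpha_j$, $\beta_j$, and call $p_j$ {\it interior} if $1\le j\le N-2$. We shall often use the following remark. If four distinct points of a projective line are such that consecutive ones are conjugate for a symmetric bilinear form, then the form vanishes on that line. Indeed, the two middle points lie in its radical.

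\begin{lem}\label{rel}
{\rm (i)} Up to a factor there is exactly one nonzero symmetric bilinear form $Q$ with $Q(p_j,p_{j+1})=0$ along both sequences.

{\rm (ii)} The tensors $p_j\otimes(p_{j-1}p_{j+1})$, taken for the interior points of both sequences, span a space of dimension at most 7. Here $p_{j-1}p_{j+1}$ is the symmetric product.
\end{lem}

\begin{proof}
For such a form $Q$, the linear form $Q(\beta_1,\cdot)$ vanishes at $\beta_0$ and $\beta_2$. If there were two independent forms $Q$, a nonzero combination would have $\beta_1$ in its radical. It would then descend to the pencil of lines through $\beta_1$. The $\alpha_n$ have distinct images in this pencil by Lemma \ref{points}, so the combination would vanish by the remark above.

For $H,K\in\cH$, the operator $HK+KH$ lies in $\cB_2$, and its outermost entries are
\[
p_j(H)p_{j+1}(K)+p_j(K)p_{j+1}(H).
\]
The forms $Q$ are thus the linear dependences, modulo $\cH$, between the six anticommutators of a basis of $\cH/\mathbb RI$. Since $\dim\cB_2\le9$, there is at least one dependence, and we have seen that there is at most one. This proves (i) and gives $\dim\cB_2=9$.

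It follows that $\dim\cB_3/\cB_2\le16-9=7$. The operator $HKH$ lies in $\cB_3$, and its outermost entries are $p_{j-1}(H)p_j(K)p_{j+1}(H)$. This proves (ii).
\end{proof}

\begin{lem}\label{conic}
Let $2\le s\le N-3$. Suppose that the line $G$ through $\beta_{s-1},\beta_s$ differs from the line $G'$ through $\beta_s,\beta_{s+1}$. Then there is a conic which contains all interior $\alpha_j$, and also every interior $\beta_j$ such that $G'$ misses both $\beta_{j-1}$ and $\beta_{j+1}$.
\end{lem}

\begin{proof}
Put $\gamma_j=p_{j-1}(G)p_{j+1}(G)$ and $\gamma'_j=p_{j-1}(G')p_{j+1}(G')$. Consider the linear equations
\begin{equation}\label{KK}
\gamma_j\,p_j(K)=\gamma_j'\,p_j(K')
\end{equation}
for $K,K'\in\cH/\mathbb RI$, one equation for each interior point. Each equation depends linearly on the corresponding tensor of Lemma \ref{rel}(ii).

At $\beta_{s-1},\beta_s,\beta_{s+1}$ the equations are trivial. The three corresponding tensors are independent, because their first factors are pairwise non-proportional and their second factors are not all proportional. So the system \eqref{KK} has rank at most 4. As it has six unknowns, there are two independent solutions $(K_1,K_1')$ and $(K_2,K_2')$. The quadratic form
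\[
K_1K_2'-K_2K_1'
\]
vanishes at every interior point with $(\gamma_j,\gamma_j')\neq(0,0)$. This includes all interior $\alpha_j$: the lines $G,G'$ contain no $\alpha_n$ with $n\ge1$, and $\alpha_0$ is not on both.

It remains to see that this form is not zero. Otherwise, by unique factorization, $(K_i,K_i')=(aL_i,bL_i)$ with constants $a,b$ and independent $L_1,L_2$. Then $a\gamma_j=b\gamma_j'$ at all interior points but at most one. The numbers $\mu_n=\alpha_n(G)/\alpha_n(G')$, $n\ge1$, are finite, nonzero and distinct by Lemma \ref{points}. We would find that $\mu_{j-1}\mu_{j+1}$ is constant for all but one $j$ in $2\le j\le N-2$. This gives $\mu_{j-1}=\mu_{j+3}$ for some $j$, which is impossible.
\end{proof}

\begin{lem}\label{dich}
One of the following holds.

{\rm (A)} All $\beta_s$ lie on one line and all $\alpha_n$ on another.

{\rm (B)} The space $\cH/\mathbb RI$ can be identified with $\cP_2$ so that the operator $H_q$ attached to $q\in\cP_2$ satisfies
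\begin{equation}\label{Hq}
\alpha_n(H_q)=a_nq(y_n),\qquad \beta_s(H_q)=b_sq(z_s),\qquad a_nb_s\neq0,
\end{equation}
where $y_n$ and $z_s$ are two orbits \eqref{orbit} of one polynomial $\Phi$.
\end{lem}

\begin{proof}
The interior $\alpha_j$ lie on a conic. If the interior $\beta_j$ are not collinear, this follows from Lemma \ref{conic}. If they lie on a line $L$, then $Q$ vanishes on $L$, so
\begin{equation}\label{QL}
Q(p,p')=p(L)p'(L')+p(L')p'(L)
\end{equation}
for some $L'$. The ratio $\alpha_n(L')/\alpha_n(L)$ is finite for $n\ge1$ and changes sign at each step, so these $\alpha_n$ lie on two lines. In the same way, the interior $\beta_j$ lie on a conic.

\smallskip
{\it Suppose that one of these conics is smooth}, say the first. Parametrize it as $b(y)=(1,y,y^2)$, write $\alpha_j\propto b(y_j)$ for the interior points, and put $\Phi(u,v)=Q(b(u),b(v))$.

The form $Q$ is nondegenerate. Otherwise let $r$ be a point of its radical. Whenever $\alpha_j\neq r$, the points $\alpha_{j-1},\alpha_{j+1},r$ are collinear. Choosing $\alpha_j,\alpha_{j+1},\alpha_{j+2}\ne r$, we would get three collinear points $\alpha_{j-1},\alpha_{j+1},\alpha_{j+3}$ on a smooth conic. So $\varphi_0,\varphi_1,\varphi_2$ form a basis of $\cP_2$.

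If $u,v$ are the roots of $\Phi(y,\cdot)$, the symmetric product $b(u)b(v)$ is proportional to a vector $c(y)$ whose coordinates span the same space as the products $\varphi_i\varphi_k$. This space is $\cP_4$. For $2\le j\le N-3$, the tensor attached to $\alpha_j$ is proportional to $b(y_j)\otimes c(y_j)$. There are at least seven such $j$. These tensors therefore span the 7-dimensional space obtained by applying all linear functionals on $\cP_6$ to $b(y)\otimes c(y)$.

By Lemma \ref{rel}(ii), this space contains the tensor of {\it every} interior point of both sequences. Such a tensor is a matrix of rank one. The corresponding functional thus has a $3\times5$ Hankel matrix of rank one, so it is a multiple of the evaluation at a point $y$ of the projective line. Hence $p_j\propto b(y)$, and $p_{j\pm1}$ are the points $b(u),b(v)$ given by the roots of $\Phi(y,\cdot)$.

We have placed all $2N$ points on the conic. Define $y_{-1},z_{-1},z_N$ by \eqref{orbit}, and choose the parameter so that all values are finite. This is (B).

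\smallskip
{\it Suppose that both conics are degenerate.} We claim that each sequence has four consecutive collinear interior points. Let the interior $\beta_j$ lie on $L_1\cup L_2$. If every pair $\beta_s,\beta_{s+1}$ with $2\le s\le N-3$ lies on one of these lines, the sequence can change lines only at their common point, and the claim is clear.

Otherwise the line $G'$ through some such pair contains no other interior $\beta_j$. Lemma \ref{conic} gives a conic through all interior $\alpha_j$ and through the $\beta_j$ with
\[
2\le j\le N-3,\qquad j\notin\{s-1,s,s+1,s+2\}.
\]
These are at least $N-8\ge7$ points, in two runs. Three of them lie on one line, say $L_1$, which is then a component of the conic. By Lemma \ref{points}(ii), the interior $\alpha_j$ lie on the other component, and that component contains no interior $\beta_j$. So both runs lie on $L_1$, and one of them has four points. The claim for the $\alpha_j$ is the mirror statement.

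Let $L$ contain four consecutive $\beta_j$ and $L'$ four consecutive $\alpha_j$. These lines are distinct and $Q$ vanishes on both, so $Q$ is proportional to \eqref{QL}. If $j\ge1$ and $\beta_j\in L$, then $\beta_j\notin L'$, and \eqref{QL} puts the neighbours of $\beta_j$ on $L$. Hence all $\beta_s$ lie on $L$, and likewise all $\alpha_n$ lie on $L'$. This is (A).
\end{proof}

\section{Leonard pairs and the Bannai-Ito exception}

In case (A), let $X\in\cH$ represent the line of the $\beta_s$ and $\Lambda\in\cH$ the line of the $\alpha_n$. Then $X$ is diagonal in the basis $f_s$, and $\alpha_n(X)\ne0$ for $n\ge1$ by Lemma \ref{points}. If $\alpha_0(X)$ were zero, $e_0$ would be an eigenvector of $X$. Since all $U_{0s}$ are nonzero, $X$ would be a scalar. So $X$ has a Jacobi matrix in the basis $e_n$. The same argument applies to $\Lambda$, and we have a Leonard pair.

For any Leonard pair, the operator
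\[
T=X\Lambda+\Lambda X-\mu X-\nu\Lambda
\]
belongs to $\cH$, and
\[
\alpha_n(T)=(\lambda_n+\lambda_{n+1}-\mu)\,\alpha_n(X),\qquad
\beta_s(T)=(x_s+x_{s+1}-\nu)\,\beta_s(\Lambda).
\]
This is Perline's operator \cite{Pe}. The $x_s$ are distinct, so the sums $x_s+x_{s+1}$ are not all equal, and $I,X,\Lambda,T$ are independent. For a Slepian pair they span $\cH$, and Lemma \ref{points}(i) shows that the sums are distinct. For the Bannai-Ito type they take only two values. This type is therefore excluded, in agreement with the degeneracy met in \cite{GVZ}.

For the first type in \eqref{types} and $s<t$ we have
\[
x_s+x_{s+1}-x_t-x_{t+1}=(1+q)(q^s-q^t)(b-cq^{-s-t-1}).
\]
This is nonzero, because $x_s\ne x_t$ and $x_s\ne x_{t+1}$. For the second type the difference is $2(s-t)(b+c(s+t+1))$, which is nonzero for the same reason. The same holds for the $\lambda_n$. So $T$, with $\mu=\lambda_n+\lambda_{n+1}$ and $\nu=x_s+x_{s+1}$, serves as $T_{ns}$; when $n=N$ or $s=N$ we take a generic value of $\mu$ or $\nu$. Every Leonard pair not of Bannai-Ito type is thus a Slepian pair.

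\section{The rational functions and their weight}

We now show that case (B) leads to a Poncelet pair. Change signs so that $U_{0s}>0$, put $w_s=U_{0s}^2$, and identify a vector $v$ with the function $v(s)=(v,f_s)/U_{0s}$. The scalar product becomes $\sum w_su(s)v(s)$, and $e_0$ becomes the function 1. Put $\xi=a_0e_1$, and fix the additive constant in $H_q$ by $H_q1=q(y_0)\xi$.

Write $\Delta v(s)=v(s+1)-v(s)$. By Lemma \ref{haar}, $\Delta\xi$ has no zeros. We regard functions on the {\it edges} $0\le s<N$ as functions of $z=z_s$. For a function $v$ on the vertices and a function $\rho$ on the edges, put
\begin{equation}\label{Dtheta}
Dv=\frac{\Delta v}{\Delta\xi},\qquad
(\theta\rho)(s)=\frac{g_s\rho(z_s)-g_{s-1}\rho(z_{s-1})}{w_s},
\end{equation}
where $g_s=b_sU_{0s}U_{0,s+1}\Delta\xi(s)\neq0$ and $g_{-1}=g_N=0$. The map $\theta$ is a bijection from the edge functions onto $1^\perp$. By \eqref{Hq},
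\begin{equation}\label{Hform}
H_qv=\theta(q\,Dv)+q(y_0)\,\xi v .
\end{equation}
We know that $H_qE_n\subset E_{n+1}$, and that $H_qE_n\subset E_n$ when $q(y_n)=0$.

\medskip
{\it Step 1: the differences are rational.} Take $q=(z-y_0)(z-y_n)$. Comparing dimensions gives
\begin{equation}\label{onto}
\theta\big((z-y_0)(z-y_n)DE_n\big)=E_n\cap1^\perp,\qquad 1\le n<N .
\end{equation}
Now take any $q$ vanishing at $y_0$, and use \eqref{onto} with $n+1$. We obtain $\cP_1\cdot DE_n\subset(z-y_{n+1})DE_{n+1}$. Since $DE_1=\mathbb R$ and $\dim DE_n=n$, induction gives
\begin{equation}\label{Rn}
DE_n=\cR_n:=\frac{\cP_{n-1}}{(z-y_2)\cdots(z-y_n)},\qquad 1\le n<N .
\end{equation}

\medskip
{\it Step 2: the first rows.} Let $m_j=(z-y_0)/(z-y_j)$. Choose $\eta\in E_2$ and $\zeta\in E_3$ with $D\eta=m_2$ and $D\zeta=m_3$. Apply \eqref{Hform} to $\eta$ with $q=z-y_2$, and to $\zeta$ with $q=z-y_3$. In both cases $q\,Dv=z-y_0$, and $\theta(z-y_0)\in E_2$ by \eqref{onto}. Hence $\xi\eta\in E_2$ and $\xi\zeta\in E_3$. After adding constants to $\eta$ and $\zeta$, we have
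\[
(\xi-a)\eta=\mbox{const},\qquad (\xi-a')\zeta=c\,\eta+\mbox{const}.
\]
Let $s,s'$ be adjacent vertices and $z$ the value on the edge between them. Applying $D$ gives
\begin{equation}\label{prod}
\eta(s)+(\xi(s')-a)m_2(z)=0,\qquad \zeta(s)+(\xi(s')-a')m_3(z)=c\,m_2(z).
\end{equation}
Eliminating $\xi(s')$, we find
\[
\zeta(s)=c\,m_2(z)+\eta(s)\frac{z-y_2}{z-y_3}+(a'-a)m_3(z).
\]
For $1\le s\le N-1$ this holds both for $z=z_{s-1}$ and for $z=z_s$. Subtracting the two equations gives
\[
\frac{c(y_2-y_0)}{\ell_2(Z_s)}+\frac{(y_3-y_2)\eta(s)+(a'-a)(y_3-y_0)}{\ell_3(Z_s)}=0 .
\]
The only pole of $\ell_3/\ell_2$ on $\cC$ is $Y_2$. Thus $\eta(s)=\hat\eta(Z_s)$ for $1\le s\le N-1$, where $\hat\eta$ is a combination of $1$ and $r_2$. By \eqref{diff} and $\Delta\eta=m_2\Delta\xi$, we also have $\xi(s)=\hat\xi(Z_s)$ for these $s$, where $\hat\xi$ is a combination of $1$ and $r_1$.

The last formula extends to $s=0$ and $s=N$. Let $u_\pm$ be the roots of $\Phi(z,\cdot)$, and consider
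\[
\hat\eta(\{z,u_+\})+\big(\hat\xi(\{z,u_-\})-a\big)m_2(z).
\]
By \eqref{diff} this is symmetric in $u_\pm$, so it is a rational function of $z$. Averaging over the two orderings shows that it has at most simple poles at $y_1,y_2$ and no others. By \eqref{prod} it vanishes at $z_1,\dots,z_{N-2}$, hence identically. Its values at $z_0$ and $z_{N-1}$, compared with \eqref{prod}, give $\xi(0)=\hat\xi(Z_0)$ and $\xi(N)=\hat\xi(Z_N)$.

Consequently $\Delta\xi(s)$ is a constant multiple of $\delta_s/((z_s-y_0)(z_s-y_1))$ on all edges. In particular $\delta_s\ne0$. By \eqref{diff} and \eqref{Rn}, the space $E_n$ and the restriction of $\cL_n$ to the points $Z_s$ have the same differences. Both contain the constants, so they coincide.

\medskip
{\it Step 3: the weight.} A function on $\cC$ with poles bounded by $Y_0+2Y_1+Y_2$ is determined by its values at $Z_1,\dots,Z_{N-1}$, since each component of $\cC$ carries at least seven of these points. For $q\in\cP_2$, formula \eqref{Hform} gives
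\[
\theta q=H_q\xi-q(y_0)\xi^2\in E_2+\mathbb R\xi^2 .
\]
So $\theta q$ is the restriction of a unique function $\Theta q$ with poles bounded by $2Y_1+Y_2$. This is \eqref{pearson}, provided that $\Theta$ has the form \eqref{Theta}.

If $q(y_0)=0$, then $\Theta q$ lies in $\cL_2$, which consists of the linear forms divided by $\ell_1$. This defines $S$ and gives the first formula in \eqref{Theta}. For $t=y_1$ the function lies in $\cL_1$ by \eqref{onto}, so $S(Y_2;y_1)=0$. By \eqref{interp} with $y=y_0$, the second formula in \eqref{Theta} holds at $Z_1,\dots,Z_{N-1}$, hence on $\cC$. The poles of its left side are bounded by $2Y_1+Y_2$, so the numerator on the right vanishes at $Y_0$. That is, $S(Y_0;y_{-1})=0$.

Thus $w_s$ is a Pearson weight and the bases form a Poncelet pair.

\section{The commuting operators of a Poncelet pair}

Conversely, take a Poncelet pair, so that $E_n$ is the restriction of $\cL_n$. Put $\xi=r_1$, and define $D$ and $\theta$ by \eqref{Dtheta}, with the $g_s$ of \eqref{pearson}. Then \eqref{Rn} holds by \eqref{diff}, and $\theta q$ is the restriction of $\Theta q$ for $q\in\cP_2$.

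There is a constant $c$ such that $\Theta[1]+c\,\xi^2\in\cL_2$. It is not zero: otherwise the injective map $\theta$ would send $\cP_2$ into the two-dimensional space $E_2\cap1^\perp$. Define
\begin{equation}\label{Hdef}
H_qv=\theta(q\,Dv)+c\,q(y_0)\,\xi v,\qquad q\in\cP_2 .
\end{equation}
This operator is symmetric and tridiagonal in the basis $f_s$, with
\[
\beta_s(H_q)=\frac{g_s\,q(z_s)}{\sqrt{w_sw_{s+1}}\;\Delta\xi(s)} .
\]
We claim that $H_qE_n\subset E_{n+1}$, and that $H_qE_n\subset E_n$ if $q(y_n)=0$. It suffices to examine the basis $1,\xi,r_2,\dots,r_n$.

First, $H_q1=c\,q(y_0)\xi$.

Next, $H_q\xi=\Theta q+c\,q(y_0)\xi^2\in\cL_2$. By \eqref{Scond} and \eqref{Theta}, the value of $\ell_1\Theta q$ at $Y_2$ is $q(y_1)S_0(Y_2)/(y_1-y_0)$. Hence $H_q\xi\in\cL_1$ when $q(y_1)=0$.

Finally let $2\le n<N$. We have $\xi r_n\in\cL_n$, and $Dr_n$ vanishes at $z=y_0$. By partial fractions, $q\,Dr_n$ is a combination of $(z-y_0)\cP_1$ and of $m_2,\dots,m_n$, where $m_j=(z-y_0)/(z-y_j)$. The term $m_n$ is absent if $q(y_n)=0$. The image of $(z-y_0)\cP_1$ under $\theta$ lies in $E_2$. For $2\le j\le N-2$, formula \eqref{interp} shows that $\theta m_j$ is the restriction of
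\[
-\frac{S(Z;u+v-y_j)}{\ell_1\ell_j}.
\]
This function lies in $\cL_{j+1}$; for $j=2$ the double pole at $Y_2$ is removed by \eqref{Scond}. The claim follows, the inclusion $H_qE_{N-1}\subset E_N$ being trivial.

By symmetry, $H_q$ is tridiagonal in the basis $e_n$, and $\alpha_n(H_q)=a_nq(y_n)$. We have $a_0\ne0$ because $c\neq0$. If $a_n=0$ for some $n\ge1$, then $\theta$ maps the $(n+1)$-dimensional space $(z-y_0)\cP_1\cR_n$ into the $n$-dimensional space $E_n\cap1^\perp$, which is impossible. Since the $y_n$ and $z_s$ are distinct, we may take
\[
T_{ns}=H_q,\qquad q(z)=(z-y_n)(z-z_s),
\]
omitting the first factor if $n=N$ and the second if $s=N$. Every Poncelet pair is thus a Slepian pair.

Its points $\beta_s$ lie on a smooth conic, so they are not collinear. On the other hand, if the rows of $U$ are given by orthogonal polynomials, multiplication by the argument is a nonscalar element of $\cH$ on which all $\beta_s$ vanish. This applies in particular to Leonard pairs. The two classes are therefore disjoint, orthogonal polynomials belong only to the first, and the theorem is proved.

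\section{Uniform, elliptic and Bannai-Ito grids}

We now solve \eqref{four} and \eqref{ratio} in three cases and check that positive weights exist.

\medskip
{\it Uniform grid.} Let $\Phi=(u-v)^2-1$, $z_s=s+\frac12$ and $y_n=-\gamma-n-\frac12$ with $\gamma>0$. Then $\cL_n$ is spanned by $1$ and $1/(s+\gamma+j)$, $1\le j\le n$. The solutions of \eqref{four} form a two-dimensional space. Up to a factor, the generic one is given by
\[
\sigma(x+\tfrac12,x-\tfrac12)=x(x+\gamma)(x+\gamma+2),\qquad
\sigma(x-\tfrac12,x+\tfrac12)=(x-N)(x+b)(x+c),
\]
where $b+c=N+2\gamma+1$. We obtain the Pfaff-Saalsch\"utz weight
\[
w_s=w_0\,\frac{(-N)_s(b)_s(c)_s}{s!\,(\gamma+1)_s^2},
\]
which is positive for $b<1-N$. This is an elementary example of a Slepian pair that is not a Leonard pair.

\medskip
{\it Elliptic grid.} In the previous example the four conditions \eqref{four} are independent. Positivity therefore persists under small real changes of $\Phi,y_0,z_0$, and positive weights exist for which the curve $\Phi(u,v)=0$ is smooth.

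Such a curve has the classical parametrization $u=Y(p-h/2)$, $v=Y(p+h/2)$, where $Y$ is an even elliptic function of order two \cite{SZ2}. The conic $\cC$ is parametrized by $\wp(p)$, and the vertices $Z_s$ and $Y_n$ correspond to $\wp(p_0+sh)$ and $\wp(p_1+nh)$. The function $\sigma$ has six zeros with sum $h$. By \eqref{four}, four of them are $p_1$, $p_1+2h$, $-p_0$ and $p_0+Nh$. Call the other two $p_0-b$ and $p_0-c$, and put $a=2p_0$, $d=p_0-p_1$.

Let $[x]$ be the odd theta function and $[x]_s=[x][x+h]\cdots[x+(s-1)h]$. Then \eqref{ratio} gives
\[
\frac{w_s}{w_0}=\frac{[a+2sh]}{[a]}\,
\frac{[a]_s[-Nh]_s[b]_s[c]_s[d]_s^2}
{[h]_s[a+(N+1)h]_s[a+h-b]_s[a+h-c]_s[a+h-d]_s^2},
\]
with $b+c+2d=2a+(N+1)h$. This is the summand of the Frenkel-Turaev sum \cite{FT} with two equal parameters. It is the weight of the biorthogonal rational functions of \cite{SZ1} in the case where their two sequences of poles coincide. Since the $R_n$ are determined by the weight and the poles, they are these functions, that is, elliptic $6j$-symbols \cite{Ros}.

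\medskip
{\it Bannai-Ito grid.} Let $\Phi=(u+v)^2-\frac14$. Its orbits are the grids of \cite{TVZ}, written in the symmetric variable. The conic $\cC$ is now a pair of lines, so each $R_n$ is given by one rational function for even $s$ and by another for odd $s$. Let $N$ be odd and take
\[
z_s=(-1)^s\left(1+\frac s2\right),\qquad y_n=(-1)^n\left(\gamma-\frac n2\right).
\]
Put $\sigma_\pm(t)=\sigma(t,\pm\frac12-t)$. Two monic cubics arise in this way exactly when the sum of the roots of $\sigma_+$ exceeds that of $\sigma_-$ by 1. A solution of \eqref{four} is therefore
\[
\sigma_+(t)=t(t-1)\Big(t+2\gamma-\frac{N+1}2\Big),\qquad
\sigma_-(t)=(t-y_{-1})(t-y_1)(t-z_{N-1}).
\]
For large $\gamma$, all values of $\sigma_+$ occurring in \eqref{ratio} are positive, those of $\sigma_-$ are negative, and the second fraction is negative. So the weight is positive. The Bannai-Ito grid thus does carry Slepian pairs, although the Bannai-Ito polynomials are not among them.

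\section{Conclusion}

The commutation property of time and band limiting, imposed on an arbitrary orthogonal matrix of order at least 16, determines its whole structure. It produces a four-dimensional space of doubly tridiagonal operators, then a conic, and finally the grid, the rows and the weight. Two lines give the polynomials of Leonard's theorem, apart from the Bannai-Ito family. A smooth conic gives the elliptic $6j$-symbols and their analogues on degenerate grids.

Two questions are left open. The bound $N\ge15$ comes from the counting in Lemma \ref{dich} and has not been optimized; for $N=3$ one has $\dim\cH\ge4$ for any two bases, so some bound is to be expected. Also, we have required the corner to intertwine two Jacobi matrices, as Perline's operator does. We have not classified the matrices for which only one of $U'U'^T$ and $U'^TU'$ commutes with a Jacobi matrix.

\begin{thebibliography}{99}

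\bibitem{BI} E.~Bannai and T.~Ito, {\it Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, Menlo Park, 1984.

\bibitem{CY} W.R.~Casper and M.T.~Yakimov, {\it Integral operators, bispectrality and growth of Fourier algebras}, J. Reine Angew. Math. {\bf 766} (2020), 151--194.

\bibitem{Trio} N.~Cramp\'e, W.~Groenevelt, Q.~Labriet, L.~Morey, L.~Vinet and C.~Wagenaar, {\it Bispectral rational functions and Leonard trios}, arXiv:2601.15052.

\bibitem{CNV} N.~Cramp\'e, R.I.~Nepomechie and L.~Vinet, {\it Free-fermion entanglement and orthogonal polynomials}, J. Stat. Mech. (2019), 093101.

\bibitem{DG} J.J.~Duistermaat and F.A.~Gr\"unbaum, {\it Differential equations in the spectral parameter}, Commun. Math. Phys. {\bf 103} (1986), 177--240.

\bibitem{FT} I.B.~Frenkel and V.G.~Turaev, {\it Elliptic solutions of the Yang-Baxter equation and modular hypergeometric functions}, in: The Arnold-Gelfand Mathematical Seminars, Birkh\"auser, Boston, 1997, 171--204.

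\bibitem{Gr81} F.A.~Gr\"unbaum, {\it Toeplitz matrices commuting with tridiagonal matrices}, Linear Algebra Appl. {\bf 40} (1981), 25--36.

\bibitem{Gr83} F.A.~Gr\"unbaum, {\it A new property of reproducing kernels for classical orthogonal polynomials}, J. Math. Anal. Appl. {\bf 95} (1983), 491--500.

\bibitem{GVZ} F.A.~Gr\"unbaum, L.~Vinet and A.~Zhedanov, {\it Algebraic Heun operator and band-time limiting}, Commun. Math. Phys. {\bf 364} (2018), 1041--1068.

\bibitem{Leo} D.~Leonard, {\it Orthogonal polynomials, duality and association schemes}, SIAM J. Math. Anal. {\bf 13} (1982), 656--663.

\bibitem{NT} K.~Nomura and P.~Terwilliger, {\it Linear transformations that are tridiagonal with respect to both eigenbases of a Leonard pair}, Linear Algebra Appl. {\bf 420} (2007), 198--207.

\bibitem{Pe} R.K.~Perline, {\it Discrete time-band limiting operators and commuting tridiagonal matrices}, SIAM J. Algebraic Discrete Methods {\bf 8} (1987), 192--195.

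\bibitem{Pt} M.~Perlstadt, {\it A property of orthogonal polynomial families with polynomial duals}, SIAM J. Math. Anal. {\bf 15} (1984), 1043--1054.

\bibitem{Ros} H.~Rosengren, {\it An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic)}, Ramanujan J. {\bf 13} (2007), 131--166; arXiv:math/0312310.

\bibitem{Sl} D.~Slepian, {\it Some comments on Fourier analysis, uncertainty and modeling}, SIAM Review {\bf 25} (1983), 379--393.

\bibitem{SZ1} V.~Spiridonov and A.~Zhedanov, {\it Spectral transformation chains and some new biorthogonal rational functions}, Commun. Math. Phys. {\bf 210} (2000), 49--83.

\bibitem{SZ2} V.~Spiridonov and A.~Zhedanov, {\it Elliptic grids, rational functions, and the Pad\'e interpolation}, Ramanujan J. {\bf 13} (2007), 285--310.

\bibitem{Ter} P.~Terwilliger, {\it Two linear transformations each tridiagonal with respect to an eigenbasis of the other}, Linear Algebra Appl. {\bf 330} (2001), 149--203.

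\bibitem{TVZ} S.~Tsujimoto, L.~Vinet and A.~Zhedanov, {\it Dunkl shift operators and Bannai-Ito polynomials}, Adv. Math. {\bf 229} (2012), 2123--2158; arXiv:1106.3512.

\bibitem{TVZ2} S.~Tsujimoto, L.~Vinet and A.~Zhedanov, {\it The rational Heun operator and Wilson biorthogonal functions}, arXiv:1912.11571.

\end{thebibliography}

\end{document}
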